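# Two Variants of Quantum Statistical Zero Knowledge: Rényi Monotonicity and an Oracle Separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum statistical zero knowledge has an interactive variant, QSZK, and a non-interactive variant, NIQSZK, in which the prover sends one message to a verifier with whom it shares EPR pairs. Whether the two coincide has been open since NIQSZK was defined in 2003. We show that they differ relative to a classical oracle. In the first part, we construct a distribution on functions with small image and a distribution on injective functions. We prove that no quantum algorithm with few queries prepares states that are closer to maximally mixed under the first than under the second, on average and up to a negligible error, when closeness is measured by Rényi divergence of order 2/3. In the second part, we convert this statement to fidelity using the joint range of two $f$-divergences. It follows that a non-interactive zero-knowledge proof that a function on $n$ bits has small image needs $2^{\Omega(\sqrt n)}$ quantum queries, however many EPR pairs are shared. Relative to our oracle, NIQSZK is not closed under complement and does not even contain SZK.

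## I. Introduction

A statistical zero-knowledge proof convinces a verifier of a statement and reveals nothing else, even to an unbounded observer. Interactive proofs of this kind define the class SZK. Proofs that consist of one message and use a shared random string define NISZK. Goldreich, Sahai and Vadhan [1] asked whether the two classes are equal, and showed that they are if and only if NISZK is closed under complement. Lovett and Zhang [2] ruled out a black-box proof of equality by showing that a classical algorithm cannot reverse the entropy of a function to which it has query access.

The quantum classes were introduced by Watrous [3], [4] and Kobayashi [5]. In Kobayashi's class NIQSZK, shared EPR pairs take the place of the random string. It is known that NIQSZK $\subseteq$ QSZK. It is also known that interaction can be removed if the shared state is prepared by a trusted dealer who knows the input [6]. This leaves the question: *can EPR pairs alone replace interaction?*

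The classical answer does not carry over, because interference can reverse entropy. Example 1 below gives a one-query quantum circuit whose output has more entropy on every two-to-one function than on every permutation.

We show that the answer is nevertheless negative in the black-box setting. Our main results are the following.

- There is a classical oracle relative to which a language in $\mathrm{SZK}\cap\mathrm{coNIQSZK}$ lies outside NIQSZK. In particular, $\mathrm{NIQSZK}\ne\mathrm{QSZK}$ relative to this oracle (Theorem 4).
- The underlying query lower bound is $2^{\Omega(\sqrt n)}$. It allows unlimited computation, message length and entanglement, and a small constant simulation error (Theorem 3).
- Quantum entropy reversal is impossible once collisions occur at many scales (Corollary 2).

Since $\mathrm{BQP}\subseteq\mathrm{NIQSZK}\subseteq\mathrm{QSZK}\subseteq\mathrm{PSPACE}$, a separation without an oracle would separate BQP from PSPACE. We make no unrelativized claim.

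Our strategy resembles that of Asoodeh, Liao, Calmon, Kosut and Sankar [7] on differential privacy. They track a long computation with a Rényi divergence, for which the steps compose exactly, and return to the operational quantity through the joint range of two $f$-divergences [8]. Here the operational quantity is the fidelity with the maximally mixed state, and the long computation is a hybrid argument with exponentially many steps. The main technical work is to show that each step is a contraction for the Schatten norm that corresponds to Rényi order 2/3.

### A. Related Work

The closest earlier result is the classical separation [2]; see also [9] for other oracle separations among classical zero-knowledge classes. Since NISZK $\subseteq$ NIQSZK, Theorem 4 strengthens that separation. Complete problems for NIQSZK were found in [5], [6], and Quantum Entropy Difference was shown to be QSZK-complete in [10]. Recent work extends the range of polarization for QSZK [11] and sharpens the known upper bounds on both classes [12]. The oracle lower bounds of [13] apply to all of QSZK and so cannot distinguish the two classes. We know of no earlier separation between them, even relative to a unitary oracle.

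Several of our tools are standard. The passage from a simulator to a sampler follows [1], [5]. Our functions with small image are a multi-scale relative of Zhandry's small-range distributions [14]. We use the hybrid bound of [15], the polynomial method [16], and tensorization of a norm inequality as in [17]. The proof of Theorem 1 draws on the ideas of uniform convexity for Schatten norms [18] and of noncommutative Rosenthal inequalities [19]. The estimates of that type that we need are proved here.

### B. Paper Organization

Section II gives the definitions and poses two questions. Section III proves the monotonicity of Rényi divergence, and Section IV converts it to fidelity and entropy. Section V derives the separation. The longer proofs are in the appendices.

### C. Notation

We write $N=2^n$ and identify $[N]$ with $\{0,1\}^n$. The Schatten $p$-norm is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$ is the Frobenius norm. For matrix-valued functions on a finite probability space, we set
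$$\|U\|_{L_p}=\big(\mathbb E\|U\|_p^p\big)^{1/p},\qquad \langle U,U'\rangle=\operatorname{Re}\mathbb E\operatorname{tr}U^*U'.$$
For a state $\rho$ in dimension $d$ and $\alpha\in(0,1]$, let
$$A_\alpha(\rho)=d^{\alpha-1}\operatorname{tr}\rho^\alpha\in[0,1].$$
Thus $A_\alpha(\rho)=e^{-(1-\alpha)D_\alpha(\rho\|I/d)}$, where $D_\alpha$ is the Rényi divergence. The fidelity of $\rho$ with $I/d$ is $F(\rho)=A_{1/2}(\rho)$. The von Neumann entropy, in bits, is $\mathsf S(\rho)$. All constants, including those in $O(\cdot)$, are absolute and do not depend on the size of any matrix.

## II. Preliminaries and Problem Setup

The input is a function $f:[N]\to[N^3]$, accessed by quantum queries. We use only one property of a query. There are mutually orthogonal projectors $\Pi_x$, $x\in[N]$, that commute with it; on the range of $\Pi_x$ the query depends only on $f(x)$, and on the remaining space it does not depend on $f$. This covers word queries, bit queries and their controlled versions.

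**Definition 1.** In the problem *Small Image*, $f$ is a yes instance if its image has at most $N/8$ elements, and a no instance if it is injective.

**Definition 2** ([5]). In a *non-interactive proof*, the prover and the verifier share EPR pairs. The prover applies any channel to its halves and sends the output. The verifier then measures its *view*, which consists of its own halves and the message. The proof has *gap* $g>0$ and *simulation error* $\zeta$ if there are a number $s$ and a simulator circuit such that:

- on every yes instance, some prover is accepted with probability at least $s+g$, and the resulting view is within trace distance $\zeta$ of the simulator's output;
- on every no instance, every prover is accepted with probability at most $s$.

The class NIQSZK is obtained by requiring a polynomial-time verifier and simulator, $s=g=1/3$, and negligible $\zeta$.

A *$t$-query sampler* is a quantum circuit that makes $t\ge1$ queries and outputs $\ell$ qubits. Put $d=2^\ell$. After deferring measurements, we write its final pure state as a $d\times d'$ matrix $Y^f$ with $\|Y^f\|=1$. Its output state is $\rho^f=Y^f(Y^f)^*$.

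**Lemma 1.** *Suppose Small Image has a non-interactive proof with gap $g$ and simulation error at most $g^2/128$, in which the verifier and the simulator together make at most $t\ge 1$ queries. Then some $O(nt/g^2)$-query sampler satisfies*
$$F(\rho^f)\ge1-\frac{g^2}{128}-e^{-n}\ \text{ on yes instances},\qquad F(\rho^f)\le1-\frac{g^2}{32}+2^{-n/2}\ \text{ on no instances}.$$

The proof is in Appendix A. The lemma asks for a sampler whose output is more mixed when $f$ has *more* collisions. In simple cases such samplers exist.

**Example 1.** For $f:[N]\to[N]$, let $M_f=\sum_x|f(x)\rangle\langle x|$. One controlled query prepares
$$Y^f=\frac1{2\sqrt N}\begin{pmatrix}I&M_f\\M_f^*&I\end{pmatrix}.$$
If $f$ is a permutation, the block matrix has eigenvalues $0$ and $2$, each $N$ times, so $\mathsf S(\rho^f)=n$. If $f$ is two-to-one, it has eigenvalues $1\pm\sqrt2$, each $N/2$ times, and eigenvalue $1$, $N$ times. In that case
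$$\mathsf S(\rho^f)=n+2-\tfrac1{\sqrt2}\log_2(3+2\sqrt2)>n+0.2.$$

This sampler is tuned to one fiber size, whereas a yes instance of Small Image may have fibers of many sizes. We are led to the following questions.

**Question One:** *Can a sampler with few queries produce a more mixed state on all functions with small image than on injective functions?*

**Question Two:** *Does $\mathrm{NIQSZK}=\mathrm{QSZK}$ hold relative to every classical oracle?*

We answer the first in Sections III and IV and the second in Section V.

## III. Monotonicity of Rényi Divergence

Let $n$ be large, and set
$$\gamma=2^{-12},\qquad J=\lfloor\sqrt n/5\rfloor,\qquad \theta=1-2^{-J/2},\qquad T=2nN,$$
$$K_j=2^{8Jj},\qquad w_j=\gamma(1-\gamma)^{j-1}\qquad(1\le j\le J).$$
We build random functions from two kinds of *slots*.

- A *single slot* consists of a uniform label $y\in[N^3]$ and an independent uniform point $x\in[N]$.
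- A *clustered slot* has type $j$ with probability $w_j/K_j$, and is empty with the remaining probability. A slot of type $j$ consists of a uniform label $y$ and a multiset of $K_j$ independent uniform points.

A sequence of $T$ slots defines a function as follows. Start from a constant function, go through the slots in order, and set $f(x)=y$ at every point $x$ of the current slot. Let $\mu_{\rm no}$ be the law of $f$ for independent single slots, and let $\mu_{\rm yes}$ be its law for independent clustered slots.

Under $\mu_{\rm no}$, every point is written except with probability $Ne^{-2n}\le1/N$, and distinct written points have independent uniform labels. Under $\mu_{\rm yes}$, the expected size of the image is at most $1+T/K_1$. Hence
$$\mu_{\rm no}(\text{no instance})\ge1-2/N,\qquad \mu_{\rm yes}(\text{yes instance})\ge1-O(n/K_1).\tag{1}$$

We compare the two laws through a linear map $\Lambda$ from functions of a single slot to functions of a clustered slot. For a matrix-valued $\Phi$ and a clustered slot $\xi$ with label $y$, define
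$$(\Lambda\Phi)(\xi)=\mathbb E\Phi+\theta\sum_{x\in\xi}\Big(\Phi(x,y)-\mathbb E_{x'}\Phi(x',y)\Big).\tag{2}$$
The sum counts multiplicities and is zero for an empty slot. Thus $\Lambda$ predicts the effect of a cluster by adding the effects of its points.

**Theorem 1.** *For all sufficiently large $n$, all $p\in[4/3,2]$, and matrix-valued $\Phi$ of any size,*
$$\|\Lambda\Phi\|_{L_p}\le\|\Phi\|_{L_p}.$$

The proof is in Appendix B. It matters that the constant is exactly one. Applying the theorem to each slot in turn, with the other slots fixed, shows that $\Lambda^{\otimes T}$ is also a contraction.

The idea behind the theorem is that interference can increase the contribution of one scale $K_j$ by at most a constant factor. When it does, the corresponding contributions of the larger scales collapse. These scales, together with the unused weight $1-\sum_iw_i$, carry about $1/\gamma$ times the weight of scale $j$.

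We next show that the prediction (2) is accurate for samplers. Let $Y_{\rm no}$ and $Y_{\rm yes}$ denote $Y^f$ as a function of $T$ single slots and of $T$ clustered slots, respectively. Put
$$\eta=1-\theta\sum_jw_j+\frac{K_J}{\sqrt N},\qquad \varepsilon_t=t^2\sqrt{120\,n\eta}.$$
Since $\sum_jw_j=1-(1-\gamma)^J$ and $K_J\le N^{8/25}$, we have $\varepsilon_t\le t^2\,2^{-\Omega(\sqrt n)}$.

**Lemma 2.** *For all sufficiently large $n$, every $t$-query sampler satisfies $\|\Lambda^{\otimes T}Y_{\rm no}-Y_{\rm yes}\|_{L_2}\le\varepsilon_t$.*

The proof is in Appendix C. The two results combine as follows.

**Theorem 2.** *For all sufficiently large $n$, every $t$-query sampler, and every $\alpha\in[2/3,1]$,*
$$\Big(\mathbb E_{\mu_{\rm yes}}A_\alpha(\rho^f)\Big)^{1/(2\alpha)}\le\Big(\mathbb E_{\mu_{\rm no}}A_\alpha(\rho^f)\Big)^{1/(2\alpha)}+\varepsilon_t.$$

*Proof.* Let $p=2\alpha$ and $\kappa=d^{1/p-1/2}$. Under either law, $\|Y\|_{L_p}=\kappa\,(\mathbb EA_\alpha)^{1/p}$. Hölder's inequality gives $\|U\|_{L_p}\le\kappa\|U\|_{L_2}$ for functions with values in $d\times d'$ matrices. Therefore
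$$\|Y_{\rm yes}\|_{L_p}\le\|\Lambda^{\otimes T}Y_{\rm no}\|_{L_p}+\kappa\varepsilon_t\le\|Y_{\rm no}\|_{L_p}+\kappa\varepsilon_t.$$
Divide by $\kappa$. ∎

## IV. Conversion to Fidelity and Entropy

Lemma 1 concerns order $1/2$, which Theorem 2 does not cover. However, $1-A_{1/2}$ and $1-A_{2/3}$ are both $f$-divergences between the spectrum of $\rho$ and the uniform distribution. As in [7], the best conversion between them is given by their joint range, which is the convex hull of the range over binary distributions [8]. For this pair the boundary is explicit.

**Lemma 3.** *Every state satisfies*
$$F(\rho)^{4/3}\le A_{2/3}(\rho)\le F(\rho)^{2/3}.$$
*For each value of the fidelity, both bounds are approached by states with two distinct eigenvalues.*

*Proof.* Let $X$ be a uniformly chosen eigenvalue of $d\rho$, so that $\mathbb EX=1$ and $A_\alpha=\mathbb EX^\alpha$. The lower bound is Jensen's inequality. The upper bound is Hölder's inequality, $\mathbb EX^{2/3}\le(\mathbb EX^{1/2})^{2/3}(\mathbb EX)^{1/3}$.

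The upper bound is an equality when $X\in\{0,1/u\}$. The lower bound is approached as $d\to\infty$ when all but one of the eigenvalues of $d\rho$ equal a fixed $u<1$. ∎

**Corollary 1.** *For all sufficiently large $n$, every $t$-query sampler satisfies*
$$\mathbb E_{\mu_{\rm yes}}F(\rho^f)\le\sqrt{\mathbb E_{\mu_{\rm no}}F(\rho^f)}+\varepsilon_t.$$

*Proof.* Lemma 3 and Jensen's inequality give $\mathbb EF\le(\mathbb EA_{2/3})^{3/4}\le(\mathbb EF)^{1/2}$ under either law. Apply Theorem 2 with $\alpha=2/3$. ∎

Taking $\alpha$ close to one instead gives a quantum counterpart of the theorem of Lovett and Zhang. It is proved in Appendix D and is not needed for the separation.

**Corollary 2.** *For all sufficiently large $n$, every $t$-query sampler with $\ell$ output qubits satisfies*
$$\mathbb E_{\mu_{\rm yes}}\mathsf S(\rho^f)\le\mathbb E_{\mu_{\rm no}}\mathsf S(\rho^f)+O\big((1+\ell^2)\sqrt{\varepsilon_t}\big).$$

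## V. Separation of NIQSZK from QSZK

**Theorem 3.** *There is a constant $c>0$ such that the following holds for all sufficiently large $n$. In every non-interactive proof for Small Image with gap $g$ and simulation error at most $g^2/128$, the verifier and the simulator together make at least $g^3\,2^{c\sqrt n}$ queries.*

*Proof.* The verifier must make at least one query. Suppose the total number is $t$, and take the sampler of Lemma 1. By (1), there is $\delta=2^{-\Omega(\sqrt n)}$ such that
$$\mathbb E_{\mu_{\rm yes}}F\ge1-\frac{g^2}{128}-\delta,\qquad \mathbb E_{\mu_{\rm no}}F\le1-\frac{g^2}{32}+\delta.$$
Corollary 1 and the inequality $\sqrt{1+u}\le1+u/2$ give
$$\frac{g^2}{128}\le2\delta+O\!\left(\frac{n^2t^2}{g^4}\right)2^{-\Omega(\sqrt n)}.$$
Solving for $t$ proves the claim. ∎

**Theorem 4.** *There are a classical oracle $\mathcal O$ and a language $L$ such that*
$$L\in\mathrm{SZK}^{\mathcal O}\cap\mathrm{QSZK}^{\mathcal O}\cap\mathrm{coNIQSZK}^{\mathcal O}\qquad\text{and}\qquad L\notin\mathrm{NIQSZK}^{\mathcal O}.$$

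*Proof.* The oracle encodes one function $f_n:[2^n]\to[2^{3n}]$ for each $n\ge3$, and each $f_n$ satisfies the promise of Small Image. Let $L$ consist of the strings $1^n$ for which $f_n$ is a yes instance.

*Upper bounds.* The entropy of $f_n$ on a uniform input is at most $n-3$ on yes instances and equals $n$ on no instances. Comparison with $n-1$ uniform bits reduces $L$ to Entropy Difference, the problem of deciding which of two samplable distributions has entropy larger by at least one bit. This problem is in SZK [20], and its quantum generalization is in QSZK [10], [4]. These protocols use the sampling circuits as black boxes, so they work relative to $\mathcal O$.

For the complement of $L$ we use an argument from [5]. The parties share $n$ EPR pairs, and the verifier projects its view onto $\psi=N^{-1/2}\sum_x|x\rangle|f_n(x)\rangle$. If $f_n$ is injective, the prover creates $\psi$ by applying the isometry $|x\rangle\mapsto|f_n(x)\rangle$, and the simulator prepares $\psi$ directly. Otherwise the first marginal of $\psi$ has rank at most $N/8$. Its squared fidelity with $I/N$, which bounds the acceptance probability, is then at most $1/8$.

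*Lower bound.* List all pairs of clocked polynomial-time verifiers and simulators, each pair infinitely often. At each stage, choose $n$ so large that $f_n$ is not yet fixed and the current pair makes fewer than $3^{-3}2^{c\sqrt n}$ queries on input $1^n$. Every other function that the pair can query, if not yet fixed, is set to be injective.

By Theorem 3, there is an $f_n$ satisfying the promise on which the pair violates Definition 2 with $s=g=1/3$ and $\zeta=1/1152$. Fix this $f_n$. Later stages do not change any value that the pair can query on $1^n$. Functions that are never fixed are set to be injective. Every pair then fails on infinitely many inputs. ∎

## Conclusion

We showed that interaction is necessary for quantum statistical zero knowledge relative to a classical oracle, even for a problem that has a classical statistical zero-knowledge proof. Consequently, no relativizing argument can replace the input-dependent dealer of [6] by EPR pairs, or show that NIQSZK is closed under complement. We have not determined the exact query complexity of Small Image in this model. The exponent $\sqrt n$ comes from using about $\sqrt n$ scales with ratio $2^{\Theta(\sqrt n)}$, and whether it can be raised to $n$ remains open.

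## Appendix A: Proof of Lemma 1

By adding unused EPR pairs, we may assume that there are $\ell\ge n$ of them. Let $\sigma$ be the simulator's output, and let $\sigma_A$ be its marginal on the verifier's halves.

The sampler runs the verifier on $\lceil8n/g^2\rceil$ independent copies of $\sigma$. If at least a fraction $s+g/2$ are accepted, it outputs a fresh copy of $\sigma_A$. Otherwise it outputs $|0\rangle$. Thus $\rho^f=q\sigma_A+(1-q)|0\rangle\langle0|$, where $q$ is the probability of passing the test.

On a yes instance, $\sigma$ is accepted with probability at least $s+3g/4$, so $q\ge1-e^{-n}$ by Hoeffding's inequality. The marginal of the true view is $I/d$. Hence $\rho^f$ is within trace distance $g^2/128+e^{-n}$ of $I/d$. The first claim follows because fidelity is at least one minus trace distance.

On a no instance, subadditivity of $\operatorname{tr}\sqrt{\cdot}$ gives $F(\rho^f)\le\sqrt q\,F(\sigma_A)+2^{-n/2}$. If $F(\sigma_A)^2<1-g^2/16$, the second claim follows at once. Otherwise, by Uhlmann's theorem, some prover produces a view within trace distance $g/4$ of $\sigma$. Soundness then shows that $\sigma$ is accepted with probability at most $s+g/4$. Hence $\sqrt q\le e^{-n/2}\le1-g^2/32$. ∎

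## Appendix B: Proof of Theorem 1

### 1. The adjoint

Let $U$ be a function of a clustered slot, and let $H=\mathbb EU$. For each type $j$ and label $y$, define
$$b_j(x,y)=\mathbb E[U\mid j,y,x_1=x]-\mathbb E[U\mid j,y].$$
A slot of type $j$ has probability $w_j/K_j$ and contains $K_j$ points. By (2), the adjoint $\Gamma$ of $\Lambda$ is therefore
$$(\Gamma U)(x,y)=H+\theta\sum_jw_jb_j(x,y).\tag{3}$$

We will show that $\Gamma$ is a contraction on $L_2$ and on $L_4$. By duality, $\Lambda$ is then a contraction on $L_2$ and on $L_{4/3}$, which is all that the separation uses. The intermediate exponents follow from the Riesz–Thorin theorem for noncommutative $L_p$ spaces [21]: a linear map that is a contraction for two exponents is a contraction for all exponents between them.

The map $\Gamma$ acts entrywise with real coefficients, so it commutes with the dilation $U\mapsto\begin{pmatrix}0&U\\U^*&0\end{pmatrix}$. We may therefore assume that $U$ is Hermitian.

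Let $W$ be a symmetric Hermitian function of independent uniform points $x_1,\dots,x_K$. We call $b(x)=\mathbb E[W\mid x_1=x]-\mathbb EW$ its *first-order part*. The matrices $W'=W-\sum_kb(x_k)$ and $b(x_k)$ satisfy $\mathbb E[b(x_k)W']=0$. Hence
$$\mathbb EW^2\succeq K\,\mathbb Eb^2.\tag{4}$$
Taking traces in (4) and using $\sum_jw_j\le1$, we obtain
$$\|\Gamma U\|_{L_2}^2\le\|H\|^2+\sum_jw_j\mathbb E\|b_j\|^2\le\|H\|^2+\sum_j\frac{w_j}{K_j}\mathbb E\big[\|U-H\|^2\mid j\big]\le\|U\|_{L_2}^2.$$
It remains to treat $L_4$.

### 2. Two elementary tools

For Hermitian $H$ and $W$, define
$$B(H,W)=\operatorname{tr}(H+W)^4-\operatorname{tr}H^4-4\operatorname{tr}H^3W=2\|HW\|^2+\|HW+WH+W^2\|^2.$$
The second form follows by expanding $\operatorname{tr}(H^2+P)^2$ with $P=HW+WH+W^2$. It shows that $B\ge0$, so $\operatorname{tr}(\cdot)^4$ and $B(H,\cdot)$ are convex. The triangle and Cauchy–Schwarz inequalities give
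$$\tfrac14\big(\|HW\|^2+\|W^2\|^2\big)\le B(H,W)\le7\big(\|HW\|^2+\|W^2\|^2\big).\tag{5}$$
In particular, $B(H,\gamma W)\le28\gamma^2B(H,W)$. The definition also gives the identity
$$B(H,X+Q)=B(H,X)+4\operatorname{tr}\big[\big((H+X)^3-H^3\big)Q\big]+B(H+X,Q).\tag{6}$$

Our second tool is the following. For Hermitian random matrices $X$ and $Q$ on a finite probability space,
$$\|\mathbb E[XQ]\|\le\|\mathbb EX^2\|^{1/2}\,\|\mathbb EQ^2\|^{1/2}.\tag{7}$$
To see this, write $\mathbb E[XQ]$ as the product of the block row $(\sqrt{p_\omega}X(\omega))_\omega$ and the block column $(\sqrt{p_\omega}Q(\omega))_\omega$, and apply $\|RC\|_2\le\|R\|_4\|C\|_4$. The same representation shows that $X\mapsto\|\mathbb EX^2\|^{1/2}$ is a norm. We also use Jensen's inequality in the form $\|\mathbb EQ^2\|^2\le\mathbb E\operatorname{tr}Q^4$.

### 3. One scale

Fix $H$. For Hermitian functions $a,e$ of one uniform point, write
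$$\Delta(a)=\mathbb EB(H,a),\qquad \Delta'(a)[e]=4\,\mathbb E\operatorname{tr}\big[\big((H+a)^3-H^3\big)e\big].$$

**Lemma 4.** *Let $W$ be a symmetric Hermitian function of $K$ independent uniform points, with first-order part $b$. Let $a$ be a Hermitian function of one point with $\mathbb Ea=0$. Suppose that $m\ge0$ and $\nu\in[0,1]$ satisfy*
$$\mathbb EB(H,W)\le Km,\qquad \Delta(a)\le m,\qquad K\|\mathbb Ea^2\|^2\le\nu^4m.$$
*Then, with $e=b-a$,*
$$\frac1K\mathbb EB(H,W)\ge\Delta(a)+\Delta'(a)[e]+\frac1{112}\mathbb EB(H+a,e)-O(\nu m).$$

*Proof.* Write $a_k=a(x_k)$ and $M=Km$, and put
$$X=\sum_ka_k,\quad G=H+X,\quad Q=W-X,\quad Q_0=\mathbb EQ,\quad V=K\,\mathbb Ea^2.$$
Then $\|V\|\le\nu^2M^{1/2}$ and $\mathbb E[Q\mid x_k]=Q_0+e(x_k)$. We bound the expectations of the three terms on the right of (6).

*The first term.* Expand $B(H,X)$. Every product in which some index occurs exactly once has mean zero, so
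$$\mathbb EB(H,X)=K\Delta(a)+K(K-1)\big(2\|\mathbb Ea^2\|^2+\mathbb E\operatorname{tr}a_1a_2a_1a_2\big).$$
Since $|\operatorname{tr}a_1a_2a_1a_2|\le\operatorname{tr}a_1^2a_2^2$, this yields
$$K\Delta(a)\le\mathbb EB(H,X)\le4M.\tag{8}$$
Applying (5) to $W$ and to $X$, and then the triangle and Hölder inequalities, we get
$$\mathbb E\|HQ\|^2=O(M),\qquad \mathbb E\operatorname{tr}Q^4=O(M),\qquad \mathbb E\|GQ\|^2=O(M).\tag{9}$$

*Two error estimates.* Let $u$ be any matrix function of one point, and write $u_k=u(x_k)$. We claim that
$$\Big|\sum_{k\ne l}\mathbb E\operatorname{tr}(u_ka_lQ)\Big|\le O(\nu\sqrt M)\,\big(K\mathbb E\|u\|^2+K^2\|\mathbb Eu\|^2\big)^{1/2},\tag{10}$$
$$K\,\big|\mathbb E\operatorname{tr}(uaQ_0)\big|\le O(\nu\sqrt M)\,\big(K\mathbb E\|u\|^2\big)^{1/2}.\tag{11}$$

For (10), let $I$ be a uniformly random subset of $[K]$. Then
$$\sum_{k\ne l}u_ka_l=4\,\mathbb E_I\Big[\Big(\sum_{k\in I}u_k\Big)\Big(\sum_{l\notin I}a_l\Big)\Big].$$
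Fix $I$ and put $X'=\sum_{l\notin I}a_l$. Let $\mathbb E'$ denote the average over the points outside $I$. By (7),
$$\|\mathbb E'[X'Q]\|\le\|V\|^{1/2}(\mathbb E'\operatorname{tr}Q^4)^{1/4}.$$
Also $\mathbb E\|\sum_{k\in I}u_k\|^2\le K\mathbb E\|u\|^2+K^2\|\mathbb Eu\|^2$. The Cauchy–Schwarz inequality over the points in $I$, together with (9), gives (10).

For (11), apply Cauchy–Schwarz and note that $K\mathbb E\|aQ_0\|^2=\operatorname{tr}VQ_0^2\le\|V\|\|Q_0^2\|=O(\nu^2M)$.

*The second term.* Let $G_k=H+a_k$, $P_k=G_k^2-H^2$ and $Z=\sum_{k\ne l}a_ka_l$. Then $G^2=H^2+\sum_kP_k+Z$. Multiplying on the right by $G$ gives
$$G^3-H^3=\sum_k(G_k^3-H^3)+ZG+\sum_{k\ne l}P_ka_l.$$
We pair each part with $Q$.

Orthogonality gives $\mathbb E\|Z\|^2\le2\|V\|^2$, so $|\mathbb E\operatorname{tr}ZGQ|=O(\nu^2M)$ by (9). Next, $K\mathbb E\|P_1\|^2\le K\Delta(a)\le M$ and $K\,\mathbb EP_1=V$. By (10), the last sum contributes $O(\nu M)$.

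The first sum contributes $K\,\mathbb E\operatorname{tr}[(G_1^3-H^3)(e+Q_0)]$. Since $G_1^3-H^3=H^2a+P_1H+P_1a$, the part involving $Q_0$ equals
$$\operatorname{tr}(VHQ_0)+K\,\mathbb E\operatorname{tr}(P_1aQ_0).$$
This is $O(\nu M)$ by (9) and (11). Altogether,
$$4\,\mathbb E\operatorname{tr}\big[(G^3-H^3)Q\big]=K\Delta'(a)[e]+O(\nu M).\tag{12}$$

*The third term.* Let $Q_k=\mathbb E[Q\mid x_1,\dots,x_k]$ and $\delta_k=Q_k-Q_{k-1}$. Then $\mathbb E[\delta_k\mid x_k]=e(x_k)$. The martingale property, (5) and Jensen's inequality give
$$\mathbb E\operatorname{tr}Q_k^4-\mathbb E\operatorname{tr}Q_{k-1}^4=\mathbb EB(Q_{k-1},\delta_k)\ge\tfrac14\mathbb E\operatorname{tr}\delta_k^4\ge\tfrac14\mathbb E\operatorname{tr}e^4.$$
Summing over $k$,
$$\mathbb E\operatorname{tr}Q^4\ge\tfrac K4\,\mathbb E\operatorname{tr}e^4.\tag{13}$$

Now take $u=(H+a)e-\mathbb E[ae]$, which has mean zero. Splitting $G=G_k+\sum_{l\ne k}a_l$, we obtain
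$$\sum_k\mathbb E\operatorname{tr}(u_k^*GQ)=K\mathbb E\|u\|^2+K\,\mathbb E\operatorname{tr}(u^*aQ_0)+\sum_{k\ne l}\mathbb E\operatorname{tr}(u_k^*a_lQ).$$
The modulus of the left side is at most $(K\mathbb E\|u\|^2)^{1/2}(\mathbb E\|GQ\|^2)^{1/2}$. Applying (10) and (11) to $u^*$ therefore gives
$$(K\mathbb E\|u\|^2)^{1/2}\le(\mathbb E\|GQ\|^2)^{1/2}+O(\nu\sqrt M).$$
By (7), (9) and (13), we also have $K\|\mathbb E[ae]\|^2\le\|V\|\,\|\mathbb Ee^2\|=O(\nu^2M)$. Hence
$$K\,\mathbb E\|(H+a)e\|^2\le\mathbb E\|GQ\|^2+O(\nu M).$$
Combining this with (13) and both sides of (5),
$$\mathbb EB(G,Q)\ge\frac K{16}\mathbb E\big[\|(H+a)e\|^2+\|e^2\|^2\big]-O(\nu M)\ge\frac K{112}\mathbb EB(H+a,e)-O(\nu M).\tag{14}$$

Substituting (8), (12) and (14) into (6) and dividing by $K$ proves the lemma. ∎

### 4. All scales

Return to $U$ and $H=\mathbb EU$, and fix the label $y$. Let $W_j$ be the restriction of $U-H$ to slots of type $j$ and label $y$. Its first-order part is $b_j=b_j(\cdot,y)$. Put
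$$c_j=\frac{\mathbb EB(H,W_j)}{K_j},\qquad m=112\max_jc_j.$$
Lemma 4 with $a=0$ and $\nu=0$ gives $\Delta(b_j)\le112c_j\le m$. By (4) and (5),
$$K_j^2\|\mathbb Eb_j^2\|^2\le\mathbb E\operatorname{tr}W_j^4\le4K_jc_j,\qquad\text{so}\qquad\|\mathbb Eb_j^2\|^2\le m/K_j.$$

Define functions $a^{(j)}$ by
$$a^{(J+1)}=0,\qquad a^{(j)}=(1-\gamma)a^{(j+1)}+\gamma b_j.$$
Then $a^{(1)}=\sum_jw_jb_j$. For given $j$, the function $a=a^{(j+1)}$ is a convex combination of $0$ and the $b_i$ with $i>j$. By convexity,
$$\Delta(a)\le m,\qquad K_j\|\mathbb Ea^2\|^2\le2^{-8J}m.$$
Thus Lemma 4 applies to $W_j$ and $a$ with $\nu=2^{-2J}$.

Let $e=b_j-a$, so that $a^{(j)}=a+\gamma e$. By (6), the bound $B(\cdot,\gamma e)\le28\gamma^2B(\cdot,e)$, and $28\gamma\le1/112$,
$$\begin{aligned}
\Delta(a^{(j)})&=\Delta(a)+\gamma\Delta'(a)[e]+\mathbb EB(H+a,\gamma e)\\
&\le(1-\gamma)\Delta(a)+\gamma\Big(\Delta(a)+\Delta'(a)[e]+\tfrac1{112}\mathbb EB(H+a,e)\Big)\\
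&\le(1-\gamma)\Delta(a^{(j+1)})+\gamma c_j+O(\gamma\nu m).
\end{aligned}$$
Iterating gives $\Delta(a^{(1)})\le\sum_jw_jc_j+O(\nu m)$.

Every $w_j$ is at least $\gamma2^{-J}$, so $m=O(2^J)\sum_jw_jc_j$. Since $\Delta$ is convex and $\Delta(0)=0$, for large $J$ we obtain
$$\Delta(\theta a^{(1)})\le(1-2^{-J/2})\big(1+O(2^{-J})\big)\sum_jw_jc_j\le\sum_jw_jc_j.$$

Finally, average over $y$. Both $\Gamma U-H$ and $U-H$ have mean zero, and $B\ge0$ on the empty slot. Therefore
$$\mathbb E\operatorname{tr}(\Gamma U)^4=\operatorname{tr}H^4+\mathbb E_y\Delta(\theta a^{(1)})\le\operatorname{tr}H^4+\sum_j\frac{w_j}{K_j}\mathbb E\big[B(H,U-H)\mid j\big]\le\mathbb E\operatorname{tr}U^4.$$
So $\Gamma$ is a contraction on $L_4$. ∎

## Appendix C: Proof of Lemma 2

If $t^2>N/2$, then $\varepsilon_t\ge2$ for large $n$, and the claim follows from the $L_2$ contraction. Assume from now on that $t^2\le N/2$. Let $S_K$ denote the set formed by $K$ independent uniform points.

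**Lemma 5.** *Let $\Psi$ map subsets of $[N]$ into the unit ball of a Hilbert space. Suppose that $\Psi(S)$ is a polynomial of degree at most $t$ in the indicator vector of $S$. Then*
$$\|\mathbb E\Psi(S_K)-\Psi(\emptyset)\|\le\frac{4Kt^2}N,$$
$$\big\|\mathbb E\Psi(S_K)-\Psi(\emptyset)-K\big(\mathbb E\Psi(S_1)-\Psi(\emptyset)\big)\big\|\le\frac{6K^2t^4}{N^2}.$$

*Proof.* Take the real inner product with a unit vector and average over all subsets of size $k$. The result is a real polynomial $p(k)$ of degree at most $t$ [16], with $|p|\le1$ on $\{0,\dots,N\}$.

Markov's inequality for polynomials states that $\max|p'|\le(2t^2/N)\max|p|$ on $[0,N]$. Every point of this interval is within $1/2$ of an integer, so $\max|p|\le2$. Hence $|p'|\le4t^2/N$ and $|p''|\le8t^4/N^2$.

Given its size, $S_K$ is a uniform subset, and the first bound follows. For the second, use
$$\big|p(k)-p(0)-k(p(1)-p(0))\big|\le\frac{4k^2t^4}{N^2},\qquad 0\le\mathbb E(K-|S_K|)\le\frac{K^2}{2N}.\qquad∎$$

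### 1. Changing one slot

Fix all slots except slot $i$, and fix the label $y$ of slot $i$. Let $Y(S)$ be the sampler's final state when slot $i$ writes $y$ on the set $S$. The value $f(x)$ depends on $S$ only through whether $x\in S$. Each query is therefore affine in the indicator vector of $S$, and $Y(S)$ has degree at most $t$. Note that $Y(\emptyset)$ does not depend on $y$.

Let $v_\tau$ be the state before query $\tau$ in the run with $S$. The hybrid argument of [15] gives $\|Y(S\cup\{x\})-Y(S)\|\le2\sum_\tau\|\Pi_xv_\tau\|$. Hence
$$\sum_x\|Y(S\cup\{x\})-Y(S)\|^2\le4t^2.\tag{15}$$

Define
$$h(x,y)=Y(\{x\})-Y(\emptyset),\qquad h_0(y)=\mathbb E_xh(x,y),\qquad \bar h=h-h_0.$$
By (15) and Lemma 5,
$$\|\bar h\|_{L_2}\le\|h\|_{L_2}\le\frac{2t}{\sqrt N},\qquad\|h_0(y)\|\le\frac{4t^2}N,\qquad\big\|\mathbb EY(S_K)-Y(\emptyset)-Kh_0(y)\big\|\le\frac{6K^2t^4}{N^2}.\tag{16}$$

Let $b_j$ be the first-order part of $Y(S_{K_j})$. It is obtained by centering the function
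$$x\mapsto\mathbb E\big[Y(S_{K_j-1}\cup\{x\})-Y(S_{K_j-1})\big].$$
By (15), Lemma 5 applies to the vector $\Psi(S)=\frac1{2t}\big(Y(S\cup\{x\})-Y(S)\big)_{x\in[N]}$. Centering does not increase the $L_2$ norm, so
$$\|b_j-\bar h\|_{L_2}\le\frac{8t^3K_j}{N^{3/2}}.\tag{17}$$

### 2. Changing all slots

Let $Y^{(i)}$ be the final state when the first $i$ slots are clustered and the rest are single. Thus $Y^{(0)}=Y_{\rm no}$ and $Y^{(T)}=Y_{\rm yes}$. Use a subscript to indicate the slot on which an operator acts, and put
$$U_i=\Lambda_1\cdots\Lambda_iY^{(0)},\qquad r_i=\Gamma_iY^{(i)}-Y^{(i-1)}.$$
Since $\Gamma_i$ is the adjoint of $\Lambda_i$,
$$\langle U_i,Y^{(i)}\rangle-\langle U_{i-1},Y^{(i-1)}\rangle=\langle U_{i-1},r_i\rangle.\tag{18}$$

Let $\mathbb E_i$ denote the average over slot $i$, and let $w=\sum_jw_j$. By (3), the mean of $r_i$ over slot $i$ is
$$\mathbb E_ir_i=\sum_j\frac{w_j}{K_j}\mathbb E\big[Y(S_{K_j})-Y(\emptyset)\big]-\mathbb E_yh_0.$$
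By (16), its norm is at most
$$(1-w)\frac{4t^2}N+\frac{6K_Jt^4}{N^2}\le\frac{6t^4\eta}N.$$
The remaining part of $r_i$ is
$$r_i-\mathbb E_ir_i=\theta\sum_jw_j(b_j-\bar h)-(1-\theta w)\bar h-(h_0-\mathbb E_yh_0).$$
By (16) and (17), its $L_2$ norm is at most $12t^3\eta/\sqrt N$. Both bounds hold for every value of the other slots.

The operators $\Lambda_1,\dots,\Lambda_{i-1}$ are $L_2$ contractions and commute with $\mathbb E_i$. Hence $\|U_{i-1}\|_{L_2}\le1$, and by (15),
$$\|U_{i-1}-\mathbb E_iU_{i-1}\|_{L_2}\le\|Y^{(0)}-\mathbb E_iY^{(0)}\|_{L_2}\le\frac{2t}{\sqrt N}.$$
Splitting the inner product into its mean and centered parts gives
$$|\langle U_{i-1},r_i\rangle|\le\frac{6t^4\eta}N+\frac{2t}{\sqrt N}\cdot\frac{12t^3\eta}{\sqrt N}=\frac{30t^4\eta}N.$$

Sum (18) over the $T=2nN$ slots, starting from $\langle U_0,Y^{(0)}\rangle=1$. This gives $\langle U_T,Y_{\rm yes}\rangle\ge1-60nt^4\eta$. Both functions have $L_2$ norm at most one, so
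$$\|U_T-Y_{\rm yes}\|_{L_2}^2\le120nt^4\eta=\varepsilon_t^2.\qquad∎$$

## Appendix D: Proof of Corollary 2

Put $\lambda=\sqrt{\varepsilon_t}$. If $\lambda>1/3$, the claim follows from $0\le\mathsf S\le\ell$, so assume $\lambda\le1/3$.

Under either law, draw $f$, then draw an eigenvalue $r$ of $\rho^f$ with probability $r$ (counting multiplicities), and let $R=\ln(dr)$. Then
$$\mathbb EA_{1-\lambda}(\rho^f)=\mathbb Ee^{-\lambda R},\qquad \mathbb ER=\big(\ell-\mathbb E\,\mathsf S(\rho^f)\big)\ln2.$$
We have $R\le\ell$. Moreover,
$$\mathbb E\big[R^2e^{-\lambda R};\,R<0\big]\le\sup_{0<x<1}x^{2/3}\ln^2x=O(1).$$
Taylor's theorem therefore gives
$$1-\lambda\mathbb ER\le\mathbb Ee^{-\lambda R}\le1-\lambda\mathbb ER+O\big(\lambda^2(1+\ell^2)\big).$$

The map $u\mapsto u^{2(1-\lambda)}$ is $2$-Lipschitz on $[0,1]$, so Theorem 2 implies
$$\mathbb E_{\mu_{\rm yes}}A_{1-\lambda}\le\mathbb E_{\mu_{\rm no}}A_{1-\lambda}+2\lambda^2.$$
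Combining the last two displays and dividing by $\lambda$ yields $\mathbb E_{\mu_{\rm no}}R-\mathbb E_{\mu_{\rm yes}}R\le O(\lambda(1+\ell^2))$, which is the claim. ∎
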